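\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title{Elliptic Neumann problems in arbitrary domains:\\ well-posedness and sharp solvability criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlinear Neumann problems of $p$-Laplacian type with integrable data are shown to be well posed in every connected open set of finite measure, if the weak formulation is read as an improper integral. The solution is approximable, in the sense of Alvino, Cianchi, Maz'ya and Mercaldo, exactly when its flux is integrable. We find the optimal isocapacitary condition for this, and the optimal exponent of continuous dependence. In simply connected plane domains we obtain necessary and sufficient conditions on the domain itself. If $p\ge3$, every datum in $L^q$ admits an approximable solution if and only if the geodesic distance belongs to $L^{q'}$. This criterion fails for each $p<3$. If $p=2$, the exact criterion involves a quasihyperbolic variant of the geodesic distance.
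\end{abstract}

\section{Introduction and main results}

We study the solvability of the Neumann problem
\begin{equation}\label{P}
\begin{cases}-\dv(a(x,\nabla u))=f&\text{in }\Om,\\ a(x,\nabla u)\cdot\mathbf n=0&\text{on }\partial\Om.\end{cases}
\end{equation}
Throughout:

$\Om\subset\R^n$, $n\ge2$, is a \emph{domain}, by which we mean a connected open set of finite measure;

$f$ belongs to $L^q_\perp(\Om)$, the space of functions in $L^q(\Om)$ with zero integral, for some $q\in[1,\infty]$;

$a$ is \emph{admissible}, that is, a Carath\'eodory function such that
\begin{gather}
a(x,\xi)\cdot\xi\ge|\xi|^p,\qquad |a(x,\xi)|\le C_0(|\xi|^{p-1}+h(x)),\label{growth}\\
[a(x,\xi)-a(x,\eta)]\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta,\label{mon}
\end{gather}
where $1<p<\infty$ and $0\le h\in L^{p'}(\Om)$.

Under Dirichlet conditions, integrable data can be treated with no hypothesis on the boundary \cite{BG,B6,DMOP}. The Neumann theory has mostly been developed in Lipschitz or smoother domains \cite{AMST,BGM}, or under a relative isoperimetric inequality \cite{CM2}. As regards the domain, the most general result we know is due to Alvino, Cianchi, Maz'ya and Mercaldo \cite{ACMM}, and builds on \cite{CM1}. It concerns \emph{approximable solutions}. These are limits of weak solutions which satisfy $|\nabla u|\in L^{p-1}(\Om)$ and solve \eqref{P} against all test functions in $W^{1,\infty}(\Om)$. Let $\nu_p$ be the isocapacitary function of $\Om$ (see Section 2). By \cite[Theorem 1.1]{ACMM}, an approximable solution exists, and is unique up to constants, provided that
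\begin{equation}\label{old}
\int_0^{|\Om|/2}\Big(\frac s{\nu_p(s)}\Big)^{\frac{q'}p}ds<\infty\ \text{ if }q>1,\qquad
\int_0^{|\Om|/2}\Big(\frac s{\nu_p(s)}\Big)^{\frac1p}\frac{ds}s<\infty\ \text{ if }q=1.
\end{equation}
H\"older continuous dependence on $f$, with exponent $1/\max\{p,2\}$, is proved in \cite[Theorem 1.2]{ACMM} when moreover
\begin{equation}\label{strong}
[a(x,\xi)-a(x,\eta)]\cdot(\xi-\eta)\ge c_0\begin{cases}|\xi-\eta|^p&\text{if }p\ge2,\\ |\xi-\eta|^2(|\xi|+|\eta|)^{p-2}&\text{if }p<2.\end{cases}
\end{equation}

We first show that \eqref{old} is needed only for the integrability of the flux $a(x,\nabla u)$. Let $T_t$ denote truncation at the levels $\pm t$. Call $u$ a \emph{generalized solution} to \eqref{P} if $T_t(u)\in W^{1,p}(\Om)$ for all $t>0$ and
\begin{equation}\label{gen}
\lim_{t\to\infty}\int_{\{|u|<t\}}a(x,\nabla u)\cdot\nabla\Phi\,dx=\int_\Om f\Phi\,dx\qquad\text{for all }\Phi\in W^{1,p}(\Om)\cap L^\infty(\Om).
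\end{equation}
This is a form of the notion of renormalized solution \cite{DMOP,BGM}. Call $u$ \emph{normalized} if both $\{u>0\}$ and $\{u<0\}$ have measure at most $|\Om|/2$.

\begin{theorem}\label{T1}
Let $\Om$ be any domain, let $a$ be admissible and let $f\in L^1_\perp(\Om)$.

\noindent{\rm(i)} Problem \eqref{P} has a generalized solution $u$, unique up to additive constants.

\noindent{\rm(ii)} If $f_k\rightharpoonup f$ weakly in $L^1_\perp(\Om)$, the normalized solutions satisfy $T_t(u_k)\to T_t(u)$ in $W^{1,p}(\Om)$ for all $t$, and $u_k\to u$, $\nabla u_k\to\nabla u$ in measure.

\noindent{\rm(iii)} An approximable solution exists if and only if $|\nabla u|\in L^{p-1}(\Om)$. It then equals $u$ up to a constant.
\end{theorem}

It remains to decide when $|\nabla u|\in L^{p-1}(\Om)$. The next two theorems settle this as far as lower bounds for $\nu_p$ and the rearrangement of $f$ are concerned. Set
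\[
\|f\|_X=\int_0^{|\Om|/2}f^{**}(s)\Big(\frac s{\nu_p(s)}\Big)^{\frac1p}ds .
\]
By the inequalities of H\"older and Hardy, \eqref{old} implies $\|f\|_X\le C\|f\|_{L^q}$.

\begin{theorem}\label{T2}
Let $\Om$, $a$, $f$ be as in Theorem \ref{T1}, with $\|f\|_X<\infty$.

\noindent{\rm(i)} The solution $u$ is approximable, and $\int_\Om|\nabla u|^{p-1}dx\le128\|f\|_X$. If $f_k\in L^1_\perp(\Om)$ and $\|f_k-f\|_X\to0$, then $\nabla u_k\to\nabla u$ in $L^{p-1}(\Om)$.

\noindent{\rm(ii)} Assume \eqref{strong}, and let $v$ be the solution with datum $g$, where $\|g\|_X<\infty$. Then
\begin{equation}\label{dep}
\|\nabla u-\nabla v\|_{L^{p-1}}\le C\|f-g\|_X^{\frac1r}\big(\|f\|_X+\|g\|_X\big)^{\frac1{p-1}-\frac1r},\qquad r=\max\{p-1,1\},
\end{equation}
with $C=C(p,c_0)$. The exponent $1/r$ cannot be increased.
\end{theorem}

\begin{theorem}\label{T3}
Let $f\in L^1(\Om)$ and $\|f\|_X=\infty$. Then there are a domain $\widetilde\Om\subset\R^n$, with $|\widetilde\Om|=|\Om|$ and $\widetilde\nu_p\ge c\,\nu_p$ near $0$, and a datum $\tilde f\in L^1_\perp(\widetilde\Om)$, with $\tilde f^*=f^*$, for which no approximable solution exists, whatever the admissible $a$.
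\end{theorem}

In a given domain, however, conditions on $\nu_p$ may be far from necessary. Our main results replace \eqref{old} by necessary and sufficient conditions in simply connected plane domains. Fix $x_0\in\Om$, and let $d_\Om(y)$ be the infimum of the lengths of the curves in $\Om$ from $x_0$ to $y$. The role of this geodesic distance in the solvability of the equation $\dv\sigma=f$ was identified in \cite{DMRT}; see also \cite{MR}. There the field $\sigma$ can be chosen freely, whereas here it is dictated by the operator.

\begin{theorem}\label{T4}
Let $\Om\subset\R^2$ be a simply connected domain, let $p\ge3$ and let $a$ be admissible. Then, with $C=C(p,C_0)$,
\begin{equation}\label{geo}
\int_\Om|\nabla u|^{p-1}dx\le C\int_\Om|f|\big(d_\Om+|\Om|^{\frac12}\big)dx+C|\Om|^{\frac1p}\|h\|_{L^{p'}} .
\end{equation}
For $1\le q\le\infty$, problem \eqref{P} has an approximable solution for every $f\in L^q_\perp(\Om)$ if and only if $d_\Om\in L^{q'}(\Om)$.
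\end{theorem}

The range $p\ge3$ is exact, as Example 2 shows. For $p=2$ the geodesic distance has to be modified. Let $\delta(x)=\operatorname{dist}(x,\partial\Om)$, and let $k_\Om$ be the quasihyperbolic distance, whose length element is $ds/\delta$. For $\eps>0$ put
\[
\delta_\eps(z)=\sup_{x\in\Om}\delta(x)e^{-\eps k_\Om(x,z)},\qquad d_\eps(y)=\inf_\gamma\int_\gamma\frac{\delta_\eps}\delta\,ds,
\]
where $\gamma$ joins $x_0$ to $y$ in $\Om$. Then $d_\eps\ge d_\Om$, with equality if $\eps\ge1$.

\begin{theorem}\label{T5}
Let $\Om\subset\R^2$ be a simply connected domain, $p=2$ and $1\le q\le\infty$. Problem \eqref{P} has an approximable solution for every admissible $a$ and every $f\in L^q_\perp(\Om)$ if and only if $d_\eps\in L^{q'}(\Om)$ for every $\eps>0$. The condition is necessary even if only symmetric linear operators are considered.
\end{theorem}

For instance, if $p=2$ or $p\ge3$, all integrable data are allowed in Nikod\'ym's domain, however thin its passages. Condition \eqref{old} never holds there for $q=1$, and fails for every $q$ if the passages are thin enough. We do not have a characterization of individual domains if $n\ge3$, if $\Om$ is multiply connected, or if $p\in(1,3)\setminus\{2\}$.

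Section 2 fixes definitions. Theorems \ref{T1}, \ref{T2}(i) and \ref{T3} are proved in Section 3, and Theorem \ref{T2}(ii) in Section 4. Section 5 deals with plane domains, and Section 6 contains the examples.

\section{Background and preliminaries}

\subsection{Rearrangements, truncations and capacity}

The letters $c,C$ denote positive constants that may change from line to line, and $\approx$ means two-sided bounds with such constants. We write $f^*$ for the decreasing rearrangement of $|f|$, and $f^{**}(s)=\frac1s\int_0^sf^*$. The map $f\mapsto f^{**}$ is subadditive, and $\int_E|f|\le sf^{**}(s)$ if $|E|\le s$.

Let $V^{1,p}(\Om)=\{u\in W^{1,1}_{\rm loc}(\Om):|\nabla u|\in L^p(\Om)\}$. Let $W^{1,p}_T(\Om)$ consist of the a.e.\ finite functions with $T_t(u)\in W^{1,p}(\Om)$ for all $t$. Their gradient is defined by $\nabla T_t(u)=\chi_{\{|u|<t\}}\nabla u$ \cite{B6}, and vanishes a.e.\ on each set $\{u=t\}$. Since $\Om$ is connected, the essential range of such a function is an interval. Hence $u+c$ is normalized for exactly one constant $c$.

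The isocapacitary function of \cite{ACMM} can be written, for $0<s<|\Om|/2$, as
\begin{equation}\label{nu}
\nu_p(s)=\inf\Big\{\int_\Om|\nabla v|^pdx:\ v\in W^{1,p}(\Om),\ |\{v\ge1\}|\ge s,\ |\{v>0\}|\le|\Om|/2\Big\}.
\end{equation}
It is positive, finite and non-decreasing. Let $\lambda(s)$ be the infimum of the relative perimeter $P(E;\Om)$ over the sets with $s\le|E|\le|\Om|/2$. Then \cite[Section 4.3]{Ma}
\begin{equation}\label{mazya}
\nu_p(s)^{-\frac1{p-1}}\le\int_s^{|\Om|/2}\lambda(t)^{-p'}dt .
\end{equation}
Radial test functions supported in a fixed ball show that, for small $s$,
\begin{equation}\label{ball}
\int_s^{|\Om|/2}t^{-p'/n'}dt\le C\nu_p(s)^{-\frac1{p-1}} .
\end{equation}

\subsection{Solutions}

A \emph{weak solution} is a function $u\in V^{1,p}(\Om)$ such that
\begin{equation}\label{weak}
\int_\Om a(x,\nabla u)\cdot\nabla\Phi\,dx=\int_\Om f\Phi\,dx
\end{equation}
for all $\Phi\in V^{1,p}(\Om)$. By the Browder--Minty theorem, one exists if $f\in L^1_\perp(\Om)\cap(V^{1,p}(\Om))'$, in particular if $f$ is bounded and compactly supported.

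An \emph{approximable solution} is a function $u$, with truncations in $W^{1,1}_{\rm loc}(\Om)$ and $|\nabla u|\in L^{p-1}(\Om)$, which satisfies \eqref{weak} for $\Phi\in W^{1,\infty}(\Om)$ and is the a.e.\ limit of weak solutions with data $f_k\to f$ in $L^1(\Om)$. We shall use the data
\begin{equation}\label{fk}
f_k=T_k(f)\chi_{\Om_k}-c_k\chi_B ,
\end{equation}
where the smooth open sets $\Om_k\Subset\Om$ increase to $\Om$, $B\Subset\Om$ is a ball, and the constants $c_k\to0$ make $\int f_k$ vanish.

In \cite{ACMM} the data are asked to converge in $L^q(\Om)$. For $q<\infty$ this makes no difference, by Theorem \ref{T1} and \eqref{fk}. For $q=\infty$ we keep convergence in $L^1$, because uniform approximation from $(V^{1,p}(\Om))'$ is in general impossible when $V^{1,p}(\Om)\not\subset L^1(\Om)$.

For $0<s<t$, let $S_{s,t}$ be the continuous function which equals $1$ on $[-s,s]$, vanishes outside $(-t,t)$, and is affine on the two remaining intervals.

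\begin{lemma}\label{Lren}
A function $u\in W^{1,p}_T(\Om)$ is a generalized solution if and only if \eqref{weak} holds for every bounded $\Phi\in W^{1,p}(\Om)$ whose gradient vanishes a.e.\ on $\{|u|>M\}$ for some $M$. In this case
\begin{equation}\label{energy}
\int_{\{s<\pm u<t\}}a(x,\nabla u)\cdot\nabla u\,dx\le(t-s)\int_{\{\pm u>s\}}|f|\,dx\qquad\text{for }s<t,
\end{equation}
and, for $0<s<t$ and all bounded $\Phi\in W^{1,p}(\Om)$,
\begin{equation}\label{ren}
\Big|\int_\Om S_{s,t}(u)\big(a(x,\nabla u)\cdot\nabla\Phi-f\Phi\big)dx\Big|\le\|\Phi\|_\infty\int_{\{|u|>s\}}|f|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The stated property clearly follows from \eqref{gen}. Conversely, assume it. The test function $T_{t-s}((\pm u-s)_+)$ gives \eqref{energy}. The test function $S_{s,t}(u)\Phi$ then gives \eqref{ren}. Letting $s\uparrow t$, and then $t\to\infty$, yields \eqref{gen}.
\end{proof}

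In particular, weak solutions are generalized solutions, and constants may be added to a generalized solution.

\section{Strictly monotone operators}

\subsection{A priori estimates}

We use a dyadic form of the level set estimates of \cite{CM1,ACMM}. For $j\ge0$ put
\[
s_j=2^{-j-1}|\Om|,\qquad b_j(f)=s_jf^{**}(s_j)\,\nu_p(s_{j+2})^{-1/p}.
\]
Bounding the integrand of $\|f\|_X$ from below on each interval $(s_{j+3},s_{j+2})$ gives
\begin{equation}\label{sumb}
\sum_js_j^{1/p}b_j(f)\le64\|f\|_X .
\end{equation}
Let $w\in W^{1,p}_T(\Om)$ be nonnegative, with $|\{w>0\}|\le|\Om|/2$. Define
\[
t_j(w)=\inf\{t\ge0:|\{w>t\}|\le s_j\},\qquad A_j(w)=\{t_j(w)<w<t_{j+1}(w)\}.
\]
Then $t_0=0$ and $|\{w>t_j\}|\le s_j\le|\{w\ge t_j\}|$. Moreover, $\nabla w=0$ a.e.\ outside $\bigcup_jA_j$.

\begin{lemma}\label{Llayer}
Assume that $\int_{\{s<w<t\}}|\nabla w|^p\le(t-s)\int_{\{w>s\}}|f|$ for $0\le s<t$. Then, for every $j$ and every measurable $E\subset\Om$,
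\[
\int_{A_j(w)}|\nabla w|^pdx\le b_j(f)^{p'},\qquad\int_E|\nabla w|^{p-1}dx\le\sum_j\min\{|E|,s_j\}^{1/p}b_j(f).
\]
\end{lemma}

\begin{proof}
Let $e=\int_{A_j}|\nabla w|^p$ and $\tau=t_{j+1}-t_j$, which we may take positive. By assumption, $e\le\tau s_jf^{**}(s_j)$. Inserting $T_\tau((w-t_j)_+)/\tau$ in \eqref{nu} gives $\tau^p\nu_p(s_{j+2})\le e$. Eliminating $\tau$ proves the first inequality. The second follows by H\"older's inequality on $E\cap A_j$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The truncation arguments are those of \cite{B6,DMOP}, used for Lipschitz domains in \cite{BGM}. The point is that no global Poincar\'e inequality is required. In Steps 1--3, $u_k$ are normalized generalized solutions with data $f_k\rightharpoonup f$ in $L^1(\Om)$.

\medskip\noindent\textbf{Step 1.} \emph{A subsequence converges a.e.\ to a normalized $u\in W^{1,p}_T(\Om)$.}

By \eqref{energy}, $\int|\nabla T_t(u_k)|^p\le Ct$. Let $\Om'\Subset\Om$ be smooth and connected, with $|\Om'|\ge\frac34|\Om|$. Each of $(u_k)_\pm$ vanishes on a subset of $\Om'$ of measure at least $|\Om|/4$. The Poincar\'e inequality in $\Om'$ therefore gives
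\[
|\{|u_k|\ge t\}|\le|\Om\setminus\Om'|+C(\Om')t^{1-p}.
\]
Thus $\sup_k|\{|u_k|\ge t\}|\to0$ as $t\to\infty$. The $f_k$ are equi-integrable, so
\[
\eps_m:=\sup_k\int_{\{|u_k|>m\}}|f_k|\,dx\to0\qquad\text{as }m\to\infty .
\]
Rellich's theorem on subdomains and a diagonal argument give a subsequence converging a.e.\ to some $u$. By Fatou's lemma, $u$ is finite a.e.\ and normalized. Also $T_t(u_k)\rightharpoonup T_t(u)$ in $W^{1,p}(\Om)$.

\medskip\noindent\textbf{Step 2.} \emph{$T_t(u_k)\to T_t(u)$ in $W^{1,p}(\Om)$.}

Let $\Phi_k=T_t(u_k)-T_t(u)$, $m>t$ and $S=S_{m,m+1}$. By Egorov's theorem and equi-integrability, $\int|f_k\Phi_k|\to0$. Hence \eqref{ren} gives
\[
\int_\Om a(x,\nabla T_t(u_k))\cdot\nabla\Phi_k\le\int_{\{|u_k|\ge t\}}S(u_k)\,a(x,\nabla u_k)\cdot\nabla T_t(u)+2t\eps_m+o(1).
\]
The integral on the right tends to $0$, since $S(u_k)a(x,\nabla u_k)$ is bounded in $L^{p'}$ and $\chi_{\{|u_k|\ge t\}}\nabla T_t(u)\to0$ in $L^p$. As $m$ is arbitrary and $\nabla\Phi_k\rightharpoonup0$, the nonnegative functions
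\[
e_k=[a(x,\nabla T_t(u_k))-a(x,\nabla T_t(u))]\cdot\nabla\Phi_k
\]
tend to $0$ in $L^1$. Young's inequality gives $|\nabla T_t(u_k)|^p\le C(e_k+|\nabla T_t(u)|^p+h^{p'})$. With \eqref{mon}, this shows that $\nabla\Phi_k\to0$ a.e.\ along every subsequence on which $e_k\to0$ a.e. The same bound and Vitali's theorem then give $\nabla\Phi_k\to0$ in $L^p$.

\medskip\noindent\textbf{Step 3.} \emph{$u$ is a generalized solution.}

Step 2 allows us to pass to the limit in \eqref{ren}, which gives
\[
\Big|\int_\Om S_{m,m+1}(u)\big(a(x,\nabla u)\cdot\nabla\Phi-f\Phi\big)\Big|\le\eps_m\|\Phi\|_\infty .
\]
Letting $m\to\infty$ verifies the criterion of Lemma \ref{Lren}. The choice \eqref{fk} now proves existence.

\medskip\noindent\textbf{Step 4.} \emph{Uniqueness.}

Let $u,v$ be generalized solutions with datum $f$. Fix $j>0$, and let $E_m$ be the set where both $|u|$ and $|v|$ lie in $(m-j,m+j)$. By \eqref{energy},
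\begin{equation}\label{Em}
\int_{E_m}(|\nabla u|^p+|\nabla v|^p)\,dx\to0\qquad\text{as }m\to\infty .
\end{equation}
Test the equation for $u$ with $T_j(u-T_m(v))$, as Lemma \ref{Lren} permits. The integrand on the left is nonnegative where $|v|\ge m$. It is at least $-|a(x,\nabla u)||\nabla v|\chi_{E_m}$ where $|v|<m\le|u|$. Exchange $u$ and $v$, add, and use \eqref{Em}:
\begin{multline*}
\int_{\{|u|<m,\,|v|<m,\,|u-v|<j\}}[a(x,\nabla u)-a(x,\nabla v)]\cdot(\nabla u-\nabla v)\\
\le\int_\Om f\,[T_j(u-T_m(v))+T_j(v-T_m(u))]+o(1).
\end{multline*}
The right-hand side tends to $0$ as $m\to\infty$. Since $j$ is arbitrary, $\nabla u=\nabla v$ a.e. Consequently
\[
|\nabla T_j(T_m(u)-T_m(v))|\le|\nabla u|\chi_{E_m}\to0\quad\text{in }L^p(\Om).
\]
Thus $T_j(u-v)$ is constant for each $j$, and so is $u-v$.

\medskip
This proves (i). Part (ii) follows from Steps 1--3, because the limit does not depend on the subsequence. If $|\nabla u|\in L^{p-1}(\Om)$, then $a(x,\nabla u)$ is integrable, and $u$ is approximable by \eqref{gen} and (ii). Conversely, let weak solutions $v_k$ with data $f_k\to f$ converge a.e.\ to $v$. By (ii), $v_k-c_k\to u$ in measure for suitable constants $c_k$. Hence $v-u$ is constant, and (iii) follows.\qed

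\subsection{Proofs of Theorems \ref{T2}(i) and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
Normalize $u$. By \eqref{energy}, Lemma \ref{Llayer} applies to $u_\pm$, and \eqref{sumb} gives the estimate. The same lemma gives
\[
\int_E|\nabla u_k|^{p-1}dx\le128\|f_k-f\|_X+2\sum_j\min\{|E|,s_j\}^{1/p}b_j(f).
\]
The series tends to $0$ with $|E|$. Since $\|\cdot\|_{L^1}\le C\|\cdot\|_X$, Theorem \ref{T1}(ii) and Vitali's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1.} \emph{The domain.}

Put $F(s)=sf^{**}(s)$, $\nu_j=\nu_p(s_j)$ and $\ell_j=(s_j/\nu_j)^{1/p}$ for $j\ge1$. The assumption implies $\sum_jF(s_j)\ell_j=\infty$. Let $j_1=1$, and let $j_{k+1}$ be the first index with $\nu_{j_{k+1}}\le\nu_{j_k}/2$. The terms with $j_k\le j<j_{k+1}$ add up to at most $CF(s_{j_k})\ell_{j_k}$. The terms with $\ell_j\le s_j^{1/n}$ have a finite sum. Hence
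\begin{equation}\label{diverge}
\sum_{j\in\mathcal J}F(s_j)\ell_j=\infty,\qquad\text{where }\mathcal J=\{j_k:\ell_{j_k}>s_{j_k}^{1/n}\}.
\end{equation}
For $j\in\mathcal J$ define $r_j$ by $16r_j^{n-1}=s_j/\ell_j=s_j^{1/p'}\nu_j^{1/p}$. These numbers decrease, and $r_j<\ell_j$. The \emph{$j$-th tube} is a row of $\lceil\ell_j/r_j\rceil$ cubes of side $r_j$. Its volume lies in $[s_j/16,s_j/8]$.

To the cubes of all the tubes add one cube of side $2^{-k}L$ for each $k\ge0$, with $L$ chosen so that the total volume is $|\Om|$. Then $L>r_j$ for all $j$. Stack the cubes, centred on the positive $x_n$-axis, in order of non-increasing side, keeping each tube together. Let $\widetilde\Om$ be the interior of the union. Consecutive sides have ratio in $[1/2,1]$.

\medskip\noindent\textbf{Step 2.} \emph{$\widetilde\nu_p\ge c\,\nu_p$ near $0$.}

Let $E\subset\widetilde\Om$ and $s\le|E|\le|\Om|/2$. Let $\rho$ be the least of $(s/8)^{1/n}$ and the $r_j$ with $s_j>s$. Let $U$ be the union of the cubes of side at least $\rho$. Then $|\widetilde\Om\setminus U|\le2\rho^n+s/4\le s/2$. So $|E\cap U|\ge s/2$ and $|U|\ge\frac34|\Om|$, and $E$ has density at most $2/3$ in some cube of $U$.

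If this holds in all the cubes $Q$ of $U$, the relative isoperimetric inequality in cubes gives $P(E;\widetilde\Om)\ge c\sum_Q|E\cap Q|^{1/n'}\ge cs^{1/n'}$. Otherwise the density crosses $2/3$ between two consecutive cubes of $U$, and we use the relative isoperimetric inequality in their union. In both cases $P(E;\widetilde\Om)\ge c\rho^{n-1}$.

Now $s_jr_j^{-(n-1)p'}=16^{p'}\nu_j^{-1/(p-1)}$, and this grows at least geometrically along $\mathcal J$. By \eqref{mazya} and \eqref{ball}, for small $s$,
\[
\widetilde\nu_p(s)^{-\frac1{p-1}}\le C\int_s^{|\Om|/2}t^{-p'/n'}dt+C\sum_{j\in\mathcal J,\ s_j>s}s_jr_j^{-(n-1)p'}\le C\nu_p(s)^{-\frac1{p-1}} .
\]

\noindent\textbf{Step 3.} \emph{The datum.}

Let $V(t)=|\widetilde\Om\cap\{x_n>t\}|$ and $\tilde f(x)=\operatorname{sign}(x_n-t_0)f^*(V(x_n))$, with $t_0$ chosen so that $\int\tilde f=0$. If $u$ were an approximable solution, the test functions $T_k((x_n-t_0)_+)$ would give
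\[
\int_{t_0}^\infty F(V(t))\,dt\le\int_{\widetilde\Om}|a(x,\nabla u)|\,dx<\infty .
\]
On the first half of the $j$-th tube $V\ge s_j/32$, and so $F(V)\ge F(s_j)/32$ by concavity. This contradicts \eqref{diverge}.
\end{proof}

\section{Strongly monotone operators}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
The data \eqref{fk} converge in $\|\cdot\|_X$, by dominated convergence. By Theorem \ref{T1}(ii) and Fatou's lemma, we may thus assume that $u,v$ are normalized weak solutions, and that $f\ne g$. Let $w$ be the positive or the negative part of the normalization of $u-v$. We test the difference of the two equations with $T_{t-s}((w-s)_+)$.

If $p\ge2$, then \eqref{strong} shows that Lemma \ref{Llayer} applies to $w$ with datum $(f-g)/c_0$. This gives \eqref{dep}.

Let $p<2$. Write $Z=|\nabla u|+|\nabla v|$, $A_j=A_j(w)$, and
\[
b_j=b_j(f)+b_j(g),\quad B_j=\sum_{i\le j+3}b_i,\quad\beta_j=b_j(f-g),\quad H_j=\int_{A_j}|\nabla w|^2Z^{p-2}dx .
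\]
Fix $j$ with $\tau=t_{j+1}(w)-t_j(w)>0$, and let $\nu=\nu_p(s_{j+2})$. The test function above gives
\begin{equation}\label{Hj}
H_j\le C\tau\nu^{1/p}\beta_j .
\end{equation}
To estimate $\tau$ we cut off the region where $u$ or $v$ is large. Define $M$ by $M^{p-1}=8b_j\nu^{-1/p'}$. For $y\in\{u_+,u_-,v_+,v_-\}$ let
\[
\eta_y=1-T_M\big((y-t_{j+4}(y))_+\big)/M .
\]
Then $|\{\eta_y<1\}|\le s_{j+4}$, and \eqref{energy} gives
\[
\int_{\{0<\eta_y<1\}}|\nabla y|^p\le Mb_j\nu^{1/p}=Cb_j^{p'},\qquad\int_\Om|\nabla\eta_y|^p\le\nu/8 .
\]
Let $E$ be the set where all four $\eta_y$ are positive. By the first of these bounds and Lemma \ref{Llayer}, $\int_EZ^p\le CB_j^{p'}$.

The minimum of $T_\tau((w-t_j(w))_+)/\tau$ and the four $\eta_y$ equals $1$ on a set of measure at least $s_{j+1}-4s_{j+4}=s_{j+2}$. It vanishes where $w=0$. Inserting it in \eqref{nu} and using H\"older's inequality, we find
\[
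\tfrac12\nu\tau^p\le\int_{A_j\cap E}|\nabla w|^p\le CH_j^{p/2}B_j^{p'(2-p)/2}.
\]
With \eqref{Hj}, this yields $H_j^{(p-1)/2}\le C\beta_j^{p-1}B_j^{(2-p)/2}$. Put $z_j=\int_{A_j}Z^{p-1}$. By H\"older's inequality again,
\[
\int_{A_j}|\nabla w|^{p-1}\le H_j^{\frac{p-1}2}z_j^{\frac{2-p}2}s_j^{\frac12}\le C\big(s_j^{1/p}\beta_j\big)^{p-1}\big(s_j^{1/p}B_j\big)^{\frac{2-p}2}z_j^{\frac{2-p}2}.
\]
The last three exponents add up to $1$. By \eqref{sumb} and part (i), both $\sum_js_j^{1/p}B_j$ and $\sum_jz_j$ are at most $C(\|f\|_X+\|g\|_X)$. Summing over $j$ proves \eqref{dep}.

For sharpness, consider the $p$-Laplacian in a ball, and let $u,\varphi$ be nonzero smooth functions with disjoint compact supports. Take $v=(1+t)u$ if $p\le2$, and $v=u+t\varphi$ if $p>2$. As $t\to0^+$, we have $\|\nabla u-\nabla v\|_{L^{p-1}}\approx t$ and $\|f-g\|_X\approx t^r$.
\end{proof}

\section{Simply connected plane domains}

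\subsection{Preliminary reductions}

Let $\D$ be the unit disc. We use the following facts about a conformal map $\phi$ of $\D$ onto $\Om$; see \cite[Chapters 1, 4 and 8]{Po}.

\emph{Koebe.} One has $\delta(\phi(z))\approx(1-|z|)|\phi'(z)|$, and $|\phi'|$ varies by a bounded factor on sets of bounded hyperbolic diameter. The hyperbolic and quasihyperbolic length elements agree up to a factor $2$.

\emph{Gehring--Hayman.} A hyperbolic geodesic segment of $\Om$ is at most $C$ times as long as any curve in $\Om$ with the same endpoints.

\emph{Prawitz.} The univalent functions with $\phi(0)=0$ and $\phi'(0)=1$ are bounded in the Hardy space $H^s$ for each $s<1/2$.

\medskip
For a measurable symmetric matrix $G(x)$ with eigenvalues in $[\Lambda^{-1},\Lambda]$, put
\[
a_G(x,\xi)=(G\xi\cdot\xi)^{\frac{p-2}2}G\xi .
\]
A constant multiple of $a_G$ is admissible. We ignore this constant, which can be absorbed into $f$. Suppose that $\xi,\sigma\in\R^2\setminus\{0\}$ satisfy $\sigma\cdot\xi\ge c(|\xi|^p+|\sigma|^{p'})$, and let
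\begin{equation}\label{G}
G=(\sigma\cdot\xi)^{-2/p'}\sigma\otimes\sigma+|\xi|^{-2}\xi^\perp\otimes\xi^\perp .
\end{equation}
Then $a_G(\xi)=\sigma$, $\det G\ge c^{2/p}$ and $\operatorname{tr}G\le1+c^{-2/p'}$.

\begin{lemma}\label{Lred}
Let $p\ge2$ and let $u$ be a weak solution to \eqref{P}. There is a matrix $G$, with $\Lambda=\Lambda(p,C_0)$, such that the weak solution $\tilde u$ for $a_G$ with the same datum satisfies $\|\nabla u-\nabla\tilde u\|_{L^p}^{p-1}\le C\|h\|_{L^{p'}}$.
\end{lemma}

\begin{proof}
Where $|\nabla u|^{p-1}>h$, define $G$ by \eqref{G} with $\xi=\nabla u$ and $\sigma=a(x,\nabla u)$. Elsewhere let $G$ be the identity. Then $|a_G(x,\nabla u)-a(x,\nabla u)|\le Ch$. Since $a_G$ satisfies \eqref{strong}, the two equations give
\[
c\|\nabla u-\nabla\tilde u\|_{L^p}^p\le\int_\Om[a_G(x,\nabla u)-a(x,\nabla u)]\cdot\nabla(u-\tilde u)\le C\|h\|_{L^{p'}}\|\nabla u-\nabla\tilde u\|_{L^p}.\qedhere
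\]
\end{proof}

By this lemma, \eqref{fk}, Theorem \ref{T1}(ii) and Fatou's lemma, it suffices to prove \eqref{geo} for weak solutions, with $a=a_G$, $h=0$, and $f$ bounded and compactly supported. The same holds for the analogue of \eqref{geo} with $d_\eps$ in place of $d_\Om$.

\subsection{Proof of Theorem \ref{T4}}

If $d_\Om\notin L^{q'}(\Om)$, choose $0\le f_0\in L^q(\Om)$ with $\int f_0d_\Om=\infty$. Let $f=f_0-c\chi_B\in L^q_\perp(\Om)$. The test functions $T_k(d_\Om)$ show that \eqref{weak} cannot hold with an integrable flux. By Theorem \ref{T1}(iii), it remains to prove \eqref{geo}, and we do so in the reduced setting above. Note that $u$ is continuous, since $p>2$.

Let $\phi:\D\to\Om$ be conformal, with $\phi(0)=x_0$. For a dyadic arc $I$ of the unit circle, of normalized length $|I|$, put
\begin{gather*}
B_I=\{t\zeta:\zeta\in I,\ |I|/2<1-t\le|I|\},\qquad Q_I=\phi(B_I),\\
r_I=\sup_{Q_I}\delta,\qquad E_I=\int_{Q_I}|\nabla u|^{p-1}dx,
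\end{gather*}
and fix $x_I\in Q_I$. The sum $\mathcal E=\sum_IE_I=\int_\Om|\nabla u|^{p-1}$ is finite. By Koebe's theorems, $\operatorname{diam}Q_I\approx r_I$ and $|Q_I|\approx r_I^2$, and adjacent boxes have comparable $r_I$. Morrey's inequality in $B_I$ gives
\begin{equation}\label{morrey}
\osc_{Q_I}v\le Cr_I^{1-2/p}\|\nabla v\|_{L^p(Q_I)}.
\end{equation}
For $|J|\le1/16$, with $kJ$ denoting the concentric dilate of $J$, put
\[
\Delta_J=\{t\zeta:\zeta\in2J,\ 0<1-t\le|J|\},\qquad\Delta_J^*=\{t\zeta:\zeta\in5J,\ 0<1-t\le2|J|\},
\]
and $F_J=\int_{\phi(\Delta_J^*)}|f|$. Then $F_I\le F_J$ if $I\subset J$.

A point $z$ lies in $\Delta_J^*$ for at most five arcs $J$ of each length, and their boxes are at bounded hyperbolic distance from the segment $[0,z]$. The corresponding $r_J$ thus add up to at most $C(\operatorname{length}\phi([0,z])+\sup\delta)$. By the Gehring--Hayman theorem,
\begin{equation}\label{sumF}
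\sum_JF_Jr_J\le C\int_\Om|f|\big(d_\Om+|\Om|^{1/2}\big)dx .
\end{equation}

We shall estimate $N$ consecutive generations of boxes below $J$ in terms of the oscillation of $u$ on one crosscut, with a constant which is a small multiple of $N$. Summing over $J$ counts each box $N$ times, and this allows an absorption.

\medskip\noindent\textbf{Step 1.} \emph{Choice of crosscuts.}

Let $|J|\le1/16$. Given a point $\zeta_\pm$ in each of the two arcs of $5J\setminus3J$, and $\tau\in(\frac32|J|,2|J|)$, let $S_J$ be the image under $\phi$ of
\[
\{t\zeta:\ \zeta\in5J\text{ lies strictly between }\zeta_-\text{ and }\zeta_+,\ 0<1-t<\tau\}.
\]
Thus $\phi(\Delta_J)\subset S_J\subset\phi(\Delta_J^*)$. The crosscut $\Gamma_J=\Om\cap\partial S_J$ is the image of two radial segments and a circular arc. Let $\mathcal C_J$ be the family of arcs $I$ such that $Q_I$ meets $\Gamma_J$. It contains at most three arcs of each length, none longer than $2|J|$. Put
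\[
\omega_J=\osc_{\Gamma_J}u,\qquad Y_J=\omega_J^{p-1}r_J^{3-p}.
\]
We claim that $\zeta_\pm$ and $\tau$ can be chosen so that
\begin{gather}
r_I\le C(|I|/|J|)^{2/5}r_J\qquad\text{for }I\in\mathcal C_J,\label{cut1}\\
Y_J\le C\sum_{I\cap5J\ne\emptyset,\ |I|\le2|J|}(|I|/|J|)^{1/2}E_I .\label{cut2}
\end{gather}
Choose the three parameters uniformly at random. If $\varphi$ is univalent, with $\varphi(0)=0$ and $\varphi'(0)=1$, then
\[
\int_\D\frac{|\varphi'|^{1/4}}{(1-|z|)^{17/20}}\le\Big(\int_\D\frac{|\varphi'|^2}{(1+|\varphi|)^3}\Big)^{\frac18}\Big(\int_\D\frac{(1+|\varphi|)^{3/7}}{(1-|z|)^{34/35}}\Big)^{\frac78}\le C,
\]
by a change of variables and Prawitz's theorem. By Chebyshev's inequality and Koebe's theorem, $(1-t)|\varphi'(t\zeta)|\le K(1-t)^{2/5}$ for all $t$, except for a set of $\zeta$ whose length tends to $0$, uniformly in $\varphi$, as $K\to\infty$.

Apply this to $\phi$ composed with an automorphism of $\D$ sending $0$ into $B_J$, and renormalized. The harmonic measure on $5J$, seen from $B_J$, is comparable to length divided by $|J|$. The geodesic ray from $B_J$ to $\zeta\in5J$ passes within bounded hyperbolic distance of every $B_I$ with $\zeta\in I$ and $|I|\le|J|$. Hence \eqref{cut1} holds with probability at least $3/4$.

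Next, let $o_I=\int_{\Gamma_J\cap Q_I}|\nabla u|\,ds$. Almost surely $u$ is locally absolutely continuous on $\Gamma_J$, and so $\omega_J\le\sum_Io_I$. If \eqref{cut1} holds, then $r_J^{3-p}\le Cr_I^{3-p}$ for $I\in\mathcal C_J$, because $p\ge3$. H\"older's inequality then gives
\[
Y_J\le C\sum_{I\in\mathcal C_J}(|J|/|I|)^{1/2}\,r_I\int_{\Gamma_J\cap Q_I}|\nabla u|^{p-1}ds .
\]
By Fubini's theorem, the mean of $r_I\int_{\Gamma_J\cap Q_I}|\nabla u|^{p-1}ds$ is at most $C(|I|/|J|)E_I$. So, with probability at least $3/4$, the last sum is bounded by the right-hand side of \eqref{cut2}. The claim follows.

Fix such crosscuts. Summing \eqref{cut2} gives
\begin{equation}\label{sumY}
\sum_JY_J\le C\mathcal E .
\end{equation}
By \eqref{cut1} and \eqref{morrey}, $\Gamma_J\subset B(x_J,Cr_J)$, and for all $v\in V^{1,p}(\Om)$
\begin{equation}\label{osccut}
\osc_{\Gamma_J}v\le Cr_J^{1-2/p}\sup_{I\in\mathcal C_J}\|\nabla v\|_{L^p(Q_I)}.
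\end{equation}

\noindent\textbf{Step 2.} \emph{Estimates behind a crosscut.}

Let $m$ and $M$ be the infimum and the supremum of $u$ on $\Gamma_J$, and let $w_J=\max\{m,\min\{u,M\}\}$. Let $v$ be either $\chi_{S_J}(u-M)_+$ or $\chi_{S_J}(m-u)_+$. Then $v\in V^{1,p}(\Om)$, and testing with its truncations gives
\begin{equation}\label{tail}
\int_{\{s<v<t\}}|\nabla u|^pdx\le C(t-s)F_J\qquad\text{for }0\le s<t .
\end{equation}
By \eqref{morrey}, $\|\nabla v\|_{L^p(Q_I)}^p\le CF_Jr_I^{1-2/p}\|\nabla v\|_{L^p(Q_I)}$. Hence, by H\"older's inequality,
\begin{equation}\label{rest}
\int_{Q_I}|\nabla(u-w_J)|^{p-1}dx\le CF_Jr_I\qquad\text{if }I\subset J.
\end{equation}
The same argument, with \eqref{energy} in place of \eqref{tail}, shows that
\begin{equation}\label{top}
E_I\le C\|f\|_{L^1}r_I\qquad\text{for every }I.
\end{equation}

Let $\Phi\in W^{1,p}(\Om)$ be bounded and vanish outside $S_J$. Test the equation with $\Phi\,(1-|u-w_J|/t)_+$, use \eqref{tail}, and let $t\to0$. This gives
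\[
\Big|\int_\Om a_G(x,\nabla w_J)\cdot\nabla\Phi\,dx\Big|\le CF_J\|\Phi\|_\infty .
\]
Let $\eta\in W^{1,\infty}(\Om)$ vanish outside $S_J$, with $0\le\eta\le1$, and let $t>0$. The choices $\Phi=\eta^p(w_J-m)$ and $\Phi=\eta^p(w_J-m+t)^{1-p}$ yield, by Young's inequality,
\begin{gather}
\int\eta^p|\nabla w_J|^p\le C\omega_J^p\int|\nabla\eta|^p+C\omega_JF_J,\label{cacc}\\
\int\eta^p|\nabla\log(w_J-m+t)|^p\le C\int|\nabla\eta|^p+Ct^{1-p}F_J.\label{logest}
\end{gather}

If $z\in\Delta_J$ and $\phi(z')\in\Gamma_J$, then $|z-z'|\approx|J|$. The geodesic from $z$ to $z'$ therefore contains an arc of hyperbolic length at least $c$, at bounded hyperbolic distance from $B_J$. By the Gehring--Hayman theorem, the geodesic distance $\varrho$ from $\Gamma_J$ in $\Om$ is at least $cr_J$ on $\phi(\Delta_J)$. So $\eta_J=\chi_{S_J}\min\{1,\varrho/(cr_J)\}$ satisfies
\begin{equation}\label{etaJ}
\eta_J=1\ \text{ on }\phi(\Delta_J),\qquad\int|\nabla\eta_J|^p\le Cr_J^{2-p}.
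\end{equation}

\noindent\textbf{Step 3.} \emph{Decay of the oscillation.}

Put $\theta_J=(F_Jr_J^{p-2})^{1/(p-1)}$. Let $J'\subset J$ with $|J'|=|J|/4$. The boxes $B_I$ with $I\in\mathcal C_{J'}$ lie in $\Delta_J$. By \eqref{osccut}, \eqref{logest} and \eqref{etaJ}, the oscillation of $\log(w_J-m+t)$ on $\Gamma_{J'}$ is at most $C$ whenever $t>\theta_J$. Hence
\[
\osc_{\Gamma_{J'}}w_J\le\kappa(\omega_J+\theta_J),\qquad\text{where }\kappa=1-e^{-C}<1 .
\]
Let $v$ be as in Step 2, and let $o=\osc_{\Gamma_{J'}}v$. Apply \eqref{osccut} and \eqref{tail} to $v$ truncated at its infimum and supremum on $\Gamma_{J'}$. We get $o\le Cr_J^{1-2/p}(oF_J)^{1/p}$, that is, $o\le C\theta_J$. Thus $\omega_{J'}\le\kappa\omega_J+C\theta_J$. By iteration,
\begin{equation}\label{decay}
\omega_{J'}\le\bar\omega:=\kappa^l\omega_J+C_l\theta_J\qquad\text{if }J'\subset J,\ |J'|=4^{-l}|J|.
\end{equation}

\noindent\textbf{Step 4.} \emph{For all positive integers $l$ and $N$,}
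\begin{equation}\label{key}
\sum_{I\subset J,\ |I|>2^{-N}|J|}E_I\le(C_l+CN\kappa^l)\,Y_J+C_{l,N}F_Jr_J .
\end{equation}

Let $D$ be the union of the sets $Q_I$ in this sum, and write $B_R=B(x_J,R)$. Then $D\subset B_{C^Nr_J}$. Let $J'$ range over the arcs in \eqref{decay}. Choose $R_0=C_lr_J\ge r_J$ so that $B_{R_0/2}$ contains every $\Gamma_{J'}$, and every $Q_I$ with $I\subset J$ and $|I|>4^{-l}|J|$. Young's inequality gives
\begin{equation}\label{young}
R^{2/p}(\omega^pR^{2-p}+\omega F)^{1/p'}\le C(\omega^{p-1}R^{3-p}+FR)
\end{equation}
for $\omega,F\ge0$ and $R>0$. By \eqref{cacc}, \eqref{etaJ}, H\"older's inequality and \eqref{young},
\[
\int_{D\cap B_{R_0}}|\nabla w_J|^{p-1}\le C_l(Y_J+F_Jr_J).
\]
For $R\ge R_0$, apply \eqref{cacc} to each $J'$ with $\eta=\chi_{S_{J'}}\min\{1,(2|x-x_J|/R-1)_+\}$. The sets $\Delta^*_{J'}$ overlap at most five times. Hence
\[
\sum_{J'}\int_{S_{J'}\setminus B_R}|\nabla w_{J'}|^p\le C(\bar\omega^pR^{2-p}+\bar\omega F_J).
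\]
By H\"older's inequality, \eqref{young} and $p\ge3$,
\[
\sum_{J'}\int_{S_{J'}\cap B_{2R}\setminus B_R}|\nabla w_{J'}|^{p-1}\le C\bar\omega^{p-1}r_J^{3-p}+CF_JR\le C\kappa^lY_J+C_lF_JR .
\]
At most $CN$ dyadic annuli cover $D\setminus B_{R_0}$, and each point of this set lies in some $Q_I$ with $I\subset J'$ for some $J'$. By \eqref{rest}, replacing $w_J$ and $w_{J'}$ by $u$ in $D$ costs at most $C_NF_Jr_J$. This proves \eqref{key}.

\medskip\noindent\textbf{Step 5.} \emph{Conclusion.}

Sum \eqref{key} over all $J$ with $|J|\le1/16$. Each $I$ with $|I|\le2^{-N-3}$ is counted $N$ times. The remaining $I$ are finitely many and are covered by \eqref{top}. By \eqref{sumY},
\[
\mathcal E\le\Big(\frac{C_l}N+C\kappa^l\Big)\mathcal E+C_{l,N}\Big(\sum_JF_Jr_J+|\Om|^{1/2}\|f\|_{L^1}\Big).
\]
Choose first $l$ and then $N$ so that the first bracket is at most $1/2$. Now \eqref{geo} follows from \eqref{sumF}.\qed

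\subsection{Proof of Theorem \ref{T5}}

Sufficiency rests on the classical passage from a Neumann problem to a Dirichlet problem for the stream function, and on the next lemma. Its proof is in the spirit of Ancona's strong barriers \cite{An}.

\begin{lemma}\label{Ldir}
Let $A(x)$ be symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$, and let $|\mathbf e|\le\Lambda$. Let $\psi\in W^{1,2}_0(\Om)$ solve $\dv(A\nabla\psi+\mathbf e)=0$. Then $|\psi|\le C\delta_\eps$, where $C$ and $\eps>0$ depend only on $\Lambda$.
\end{lemma}

\begin{proof}
Given $x\in\Om$, rescale so that $\delta(x)=1$. For $R>4$, let $H$ solve $\dv(A\nabla H)=0$ in $\Om\cap B(x,R)$, with boundary values $(2|\cdot-x|/R-1)_+$. Every circle centred on $\partial\Om$ meets the complement of $\Om$, which therefore satisfies a uniform capacity density condition. Maz'ya's boundary estimate \cite[Chapter 6]{HKM} gives $H(x)\le CR^{-2\alpha}$, with $C$ and $\alpha\in(0,1)$ depending only on $\Lambda$. Fix $R$ and $\eta\in(0,1)$ such that
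\[
\eta^\alpha+C(R+1)^\alpha R^{-2\alpha}\le1/4 .
\]
Let $U$ be the component of $\{\delta>\eta\}\cap B(x,R)$ that contains $x$. Its closure is connected and is covered by $C(R/\eta)^2$ discs of radius $\eta/2$ centred in it. Its quasihyperbolic diameter is thus at most some $T=T(\Lambda)$. Let $\eps=(\log2)/T$ and $b=\delta^\alpha\delta_\eps^{1-\alpha}$. Then $\delta\le b\le\delta_\eps$ in $\Om$, and $b\le2b(x)\delta^\alpha$ on $\overline U$.

Let $\psi_k\in W^{1,2}_0(\Om_k)\cap C(\overline{\Om_k})$ solve the equation in $\Om_k$, and let $M=\sup|\psi_k|/b<\infty$. Suppose that $x\in\Om_k$. At each point of $\partial(U\cap\Om_k)$ we have $\psi_k=0$, or $\delta=\eta$, or else $H=1$ and $\delta\le R+1$. Hence, on this boundary,
\[
|\psi_k|\le2Mb(x)\big(\eta^\alpha+(R+1)^\alpha H\big).
\]
By the maximum principle with bounded data in divergence form \cite[Theorem 8.16]{GT}, the same bound holds inside, up to the additive term $C|U|^{1/2}\le CRb(x)$. Thus $|\psi_k(x)|\le(M/2+CR)b(x)$. This inequality is scale invariant, so $M\le2CR$. Finally, $\psi_k\to\psi$ in $W^{1,2}_0(\Om)$.
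\end{proof}

Necessity requires an operator which drives the flux into prescribed parts of $\Om$. We obtain it from a doubling measure. The construction is related to the mass redistribution of Vol'berg and Konyagin \cite{VK}.

\begin{lemma}\label{Ldoub}
Let $0<\theta<1$. For each dyadic interval $J\subset\R$ with $|J|\le1$, let one of its halves $\pi J$ be selected. There is a doubling measure $\varpi$ on $\R$ such that $\varpi(\pi^mJ)^2\ge c\,\theta^m\varpi(J)^2$ for all such $J$ and all $m\ge0$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/5)$ with $\kappa=\frac{1-\eta}{1+\eta}\ge\theta^{1/2}$. Let $\xi_1,\xi_2,\dots$ be independent random integers with $\mathbb P(\xi_i=l)=\kappa\eta^{|l|}$, and let $\Xi=\sum_i2^{-i}|\xi_i|$. Then $\mathbb E\,\Xi<1/2$. By Jensen's inequality, $\mathbb E\,\eta^{-3\Xi/2}\le(\mathbb E\,\eta^{-3|\xi_1|/4})^2<\infty$.

Starting from $J_0=J$, let $J_i$ be $\pi J_{i-1}$ translated by $\xi_i$ times its length. These intervals shrink to a random point $Z_J$, within distance $(\frac12+\Xi)|J|$ of the centre of $J$. Let $\varpi$ be the sum of the laws of $Z_J$ over all $J$ with $|J|=1$. Let $w(I)$ be the sum, over the same $J$, of the probabilities of visiting $I$. Then, for each $k\ge0$,
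\[
\varpi=\sum_{|J|=2^{-k}}w(J)\operatorname{law}(Z_J).
\]
For $|I|=|J|$, let $[I,J]$ be the distance between the centres divided by $|I|$. We have $w(I)=1$ if $|I|=1$, and otherwise $w(I)=\kappa\sum_{|J|=2|I|}w(J)\eta^{[I,\pi J]}$. Consequently
\[
w(J)\le\eta^{-[I,J]}w(I),\qquad w(\pi J)\ge\kappa w(J).
\]
Since $\mathbb P(Z_J\in\bar I)\le C\eta^{3[I,J]/2}$, it follows that $\varpi(\bar I)\le Cw(I)$. Since $\mathbb P(\Xi<1)\ge1/2$, we have $\varpi(3I')\ge w(I')/2$. Taking for $I'$ a middle quarter of $I$ gives $\varpi(I)\ge(\kappa\eta)^2w(I)/2$.

Thus $\varpi(I)\approx w(I)$, which proves the stated inequality. It also shows that adjacent dyadic intervals of equal length have comparable measures. Hence $\varpi$ is doubling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
\textbf{Step 1.} \emph{Sufficiency.}

We prove \eqref{geo} with $d_\eps$ in place of $d_\Om$, for some $\eps=\eps(\Lambda)$, in the reduced setting $a=G\xi$. Let $\mathbf e_0=\nabla u/|\nabla u|$, with $\mathbf e_0=0$ where $\nabla u=0$. Let $v\in V^{1,2}(\Om)$ solve
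\[
\int_\Om(G\nabla v-\mathbf e_0)\cdot\nabla\Phi\,dx=0\qquad\text{for all }\Phi\in V^{1,2}(\Om).
\]
Then $\int|\nabla u|=\int G\nabla u\cdot\nabla v=\int fv$.

An $L^2$ field orthogonal to all $L^2$ gradients has the form $\nabla^\perp\psi$ with $\psi\in W^{1,2}_0$. This is true in $\D$, and hence in $\Om$ by conformal invariance. So $\nabla v=G^{-1}(\nabla^\perp\psi+\mathbf e_0)$. This field is curl free, which means that $\psi$ solves an equation as in Lemma \ref{Ldir}, with $A=G/\det G$. Thus $|\psi|\le C\delta_\eps$.

By Caccioppoli's inequality, $\nabla\psi$ has $L^2$ norm at most $C\delta_\eps(x)$ on $B(x,\delta(x)/4)$, and so does $\nabla v$. The Poincar\'e inequality and local boundedness \cite[Theorem 8.17]{GT} give
\[
\osc_{B(x,\delta(x)/16)}v\le C\delta_\eps(x).
\]
Split a curve from $x_0$ to $y$ at its successive exits from such discs. Each complete piece contributes at least $c\delta_\eps(x)$ to the integral of $\delta_\eps/\delta$. On the last piece $v$ varies by at most $C\sup\delta$. Therefore $|v(y)-v(x_0)|\le C(d_\eps(y)+|\Om|^{1/2})$. Since $\int f=0$, the estimate follows.

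\medskip\noindent\textbf{Step 2.} \emph{A discrete majorant of $d_\eps$.}

From now on assume that $d_\eps\notin L^{q'}(\Om)$ for some $\eps$. Constants may depend on $\Om$, $\eps$ and the choices below. Let $\Hp$ be the upper half-plane. Apart from a compact set, $\D$ is covered by finitely many images of $\Sigma=(0,1)^2$ under M\"obius maps from $\Hp$ onto $\D$. Since $d_\eps$ is locally bounded, there are a conformal map $\phi:\Hp\to\Om$ and a function $0\le f_0\in L^q(\Om)$, vanishing outside $\phi(\Sigma)$, such that $\int f_0d_\eps=\infty$.

For dyadic intervals of $\R$ put
\[
B_I=I\times(|I|/2,|I|],\qquad r_I=\sup_{\phi(B_I)}\delta,\qquad R_J=\sup_{I\subset J}(|I|/|J|)^{\eps/2}r_I,
\]
and let $\theta=2^{-\eps/2}$. For $w\in\Sigma$, with $\xi=\operatorname{Re}w$, let $\mathcal J(w)$ be the family of $J$ with $\im w\le|J|\le1$ and $\xi\in3J$. We claim that
\begin{equation}\label{disc}
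d_\eps(\phi(w))\le C+C\sum_{J\in\mathcal J(w)}R_J .
\end{equation}
Let $z_j=\xi+i2^{-j}$. The hyperbolic distance $\rho$ of $\Hp$ satisfies
\[
e^{-\rho(z,z_j)}\le4\cdot2^{-j}\im z/|z-\bar z_j|^2 .
\]
If $|z-\xi|\ge1$, this is at most $4\cdot2^{-j}$. Otherwise let $l\le j$ be the largest integer with $|z-\xi|<2^{-l}$. Then $|z-\bar z_j|\ge2^{-l-1}$, and the bound is at most $16\cdot2^{l-j}(2^l\im z)$. Since $k_\Om\ge\rho/2$ under $\phi$, we obtain
\[
\delta_\eps(\phi(z_j))\le C\theta^j+C\sum_{l=0}^j\theta^{j-l}\sum_{|J|=2^{-l},\ \xi\in3J}R_J .
\]
Integrate $\delta_\eps/\delta$ along the image of the vertical segment from $z_0$ to $w$. Summing the last bound over the $j$ with $2^{-j}\ge\im w$ gives \eqref{disc}.

\medskip\noindent\textbf{Step 3.} \emph{Construction of the operator.}

Let $\pi J$ be a half of $J$ with the larger value of $R$. Then $R_J=\max\{r_J,\theta R_{\pi J}\}$. The numbers $R_J$ are positive and bounded, so $R_J=\theta^mr_{\pi^mJ}$ for some $m=m(J)$. Call $\pi^mJ$ the \emph{target} of $J$.

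Let $\varpi$ be given by Lemma \ref{Ldoub}. Its primitive $H$ is quasisymmetric. The Beurling--Ahlfors extension $\Theta$ of $H$ is a $C^1$ diffeomorphism of $\Hp$, bi-Lipschitz for the hyperbolic metric \cite[Chapter IV]{Ah}. Its defining formula and the doubling property give
\[
|\Theta(x+iy)-H(x)|\approx\im\Theta(x+iy)\approx\varpi([x-y,x+y]).
\]
Let $\Psi=\phi\circ\Theta^{-1}$ and $r=\delta\circ\Psi$. Both singular values of $D\Psi(z)$ are comparable to $r(z)/\im z$. Hence $G=(D\Psi\,D\Psi^T/\det D\Psi)\circ\Psi^{-1}$ is uniformly elliptic. Under $\Psi$, the form $\int_\Om G\nabla u\cdot\nabla\Phi$ becomes the Dirichlet form of $\Hp$.

If $J\in\mathcal J(w)$ has target $I$, then $|\Theta(B_I)|\approx\varpi(I)^2$, and $|z-\overline{\Theta(w)}|\le C\varpi(J)$ for $z\in\Theta(B_I)$. So, with $dz$ denoting area,
\[
\int_{\Theta(B_I)}\frac{r(z)\,dz}{|z-\overline{\Theta(w)}|^2}\ge c\,r_I\frac{\varpi(I)^2}{\varpi(J)^2}\ge cR_J .
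\]
The numbers $R_J$ with a given target are distinct terms of a geometric progression. Their sum is thus comparable to the largest of them. Let $W=\Theta((-1,2)\times(0,1))$, a bounded set. From \eqref{disc} we conclude that
\begin{equation}\label{cont}
d_\eps(\Psi(w))\le C+C\int_W\frac{r(z)\,dz}{|z-\bar w|^2}\qquad\text{for }w\in\Theta(\Sigma).
\end{equation}

\noindent\textbf{Step 4.} \emph{Necessity.}

Let $f=f_0-c\chi_B\in L^q_\perp(\Om)$, and let $u$ be the generalized solution for $a=G\xi$. Let $\mu$ and $\mu_0$ be the images of $f\,dx$ and $f_0\,dx$ under $\Psi^{-1}$. Then $U=u\circ\Psi$ satisfies
\[
\nabla U(z)=\int\nabla_z\mathcal N(z,w)\,d\mu(w),\qquad\mathcal N(z,w)=-\frac1{2\pi}\log\big(|z-w||z-\bar w|\big).
\]
Indeed, this holds for the data \eqref{fk} by reflection, and passes to the limit by Theorem \ref{T1}(ii). With $y=\im z$, consider the kernel
\[
K(z,w)=-\frac{\partial_y\mathcal N(z,w)}y=\frac{(z-w)\cdot(z-\bar w)}{\pi|z-w|^2|z-\bar w|^2},
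\]
where the dot is the real inner product. If $|z-\bar w|\ge4\im w$, then $K\ge\frac1{2\pi}|z-\bar w|^{-2}$. Over the remaining $z\in\Hp$, the integrals of $|K|$ and of $|z-\bar w|^{-2}$ are bounded by absolute constants. Moreover, $r$ is bounded, and $\mu-\mu_0$ has compact support in $\Hp$. Hence, for every compact $W'\subset W$,
\[
C\int_\Om|\nabla u|\,dx\ge\int_{W'}\frac{-\partial_yU}y\,r\,dz\ge\frac1{2\pi}\int\!\!\int_{W'}\frac{r(z)\,dz}{|z-\bar w|^2}\,d\mu_0(w)-C,
\]
with $C$ independent of $W'$. By \eqref{cont} and the choice of $f_0$, the right-hand side tends to infinity as $W'$ exhausts $W$. By Theorem \ref{T1}(iii), there is no approximable solution.
\end{proof}

\section{Applications and examples}

\noindent\textbf{Example 1.} (The domains of Courant--Hilbert and Nikod\'ym.)

These are Examples 6 and 7 of \cite{ACMM}. Each consists of a rectangle to which a sequence of rectangular rooms is attached by rectangular passages. Both are bounded and simply connected. Every point is joined to $x_0$ by a bounded number of segments of the following two kinds.

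On a segment of the first kind, $\delta$ is at least a fixed multiple of the distance from one endpoint. Since $k_\Om(x,z)\ge\log(\delta(x)/\delta(z))$, we have $\delta_\eps\le C\delta^\eps$ for $\eps\le1$. Hence the integral of $\delta_\eps/\delta$ over the segment is at most $C/\eps$.

A segment of the second kind lies on the axis of a room or passage of half-width $w$, at distance $t\ge w$ from the nearer end. There $\delta=w$ and $\delta_\eps\le w+Ce^{-\eps t/w}$. The integral is again at most $C/\eps$.

Thus $d_\Om$ and every $d_\eps$ are bounded. If $p=2$ or $p\ge3$, problem \eqref{P} has an approximable solution, unique up to constants, for every $f\in L^1_\perp(\Om)$. No condition on the widths of the passages is needed.

\medskip\noindent\textbf{Example 2.} (Failure of the geodesic criterion for $1<p<3$.)

We construct a simply connected plane domain with $d_\Om$ bounded, an operator $a_G$, and a datum $f\in L^1_\perp(\Om)$ without an approximable solution. The domain is a channel with many side rooms, through which a part of the flux makes a detour.

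\emph{The room.} Fix $\alpha\in(\max\{0,p-2\},1)$, which is possible because $p<3$. Define $\beta>0$ by $(p-1)(\beta+1)=\alpha+1$. Set
\[
(u_0,\psi)=\begin{cases}(x,\ 2-|x|-y)&\text{if }|x|\le1,\ y\le1,\\ \big(xy^{-\beta-1},\ (y-|x|)y^{-\alpha-1}\big)&\text{if }|x|<y,\ y\ge1.\end{cases}
\]
Both functions are continuous, and $\sigma_0=(-\psi_y,\psi_x)$ is divergence free. For $y<1$ we have $\sigma_0\cdot\nabla u_0=1$. For $y>1$,
\[
\sigma_0\cdot\nabla u_0=y^{-\alpha-\beta-2}\big(\alpha(1-|x|/y)+\beta|x|/y\big),
\]
while $|\nabla u_0|\le Cy^{-\beta-1}$ and $|\sigma_0|\approx y^{-\alpha-1}$. Hence
\begin{equation}\label{qf}
\sigma_0\cdot\nabla u_0\ge c(|\nabla u_0|^p+|\sigma_0|^{p'}).
\end{equation}
For $R\ge8$ let $\tau=R^{-\alpha}$. Let $K_R$ be the set $\{\tau<\psi<1+\tau\}$, translated upwards by $\tau$ together with $u_0$ and $\sigma_0$. It consists of a base, contained in $\{|x|\le1,\ 0<y<2\}$, and a convex room, contained in $\{\max(1,|x|)<y<2R\}$. On the two openings $\{\pm1\}\times(0,1)$ we have $u_0=\pm1$, and the first component of $\sigma_0$ is $1$. On the rest of $\partial K_R$ the field $\sigma_0$ is tangential. Moreover, $|u_0|\le1$ and
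\[
\int_{K_R}|\sigma_0|\ge c\int_1^{R/2}y^{-\alpha}dy\ge cR^{1-\alpha}.
\]

\emph{The domain.} For $k\ge1$ let $I_k=[1-2\cdot4^{-k},1-4^{-k}]$, and define $R_k$ by $R_k^{1-\alpha}=8^k$. Choose finitely many points $x_i\in I_k$ and sizes $0<w_i\le4^{-kp}$ such that $\sum_iw_i\ge|I_k|/12$ and
\[
\operatorname{dist}(x_i,\partial I_k)\ge4R_kw_i,\qquad|x_i-x_l|\ge3w_i+4R_kw_l\quad\text{if }i\ne l,\ w_l\le w_i .
\]
This is done in rounds. While $\sum w_i<|I_k|/12$, at least half of $I_k$ lies outside the intervals $(x_i-3w_i,x_i+3w_i)$. Place new points there, with a common very small size $w$ and spacing $7R_kw$. Each round increases the sum by at least $|I_k|/(20R_k)$.

Linear interpolation gives a positive $1$-Lipschitz function $\gamma$ on $[0,1)$ which equals $w_i$ on each interval $[x_i-w_i,x_i+w_i]$. Take the channel $\{0<x<1,\ 0<y<\gamma(x)\}$, and replace its part over each of these intervals by $(x_i,0)+w_iK_{R_k}$. Call the resulting set $\Om$. The rooms lie above the graph of $\gamma$, and by the separation conditions each is disjoint from all the other rooms and bases. So $\Om$ is simply connected. Its lower boundary is a $1$-Lipschitz graph and the rooms are convex, so $d_\Om$ is bounded.

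\emph{The solution.} Let $m$ be continuous on $[0,1)$, with $m(0)=0$, equal to $2^{-k}$ on $I_k$, and affine in the gaps. Let $U(x)=\int_0^x(m/\gamma)^{1/(p-1)}$. The bound $w_i\le4^{-kp}$ ensures that $U(x)\to\infty$ as $x\to1$. In the remaining part of the channel put
\[
u=U(x),\qquad\sigma=\frac m\gamma\Big(1,\frac{y\gamma'}\gamma\Big),\qquad f=-\dv\sigma=-\frac{m'}\gamma .
\]
At the point $(x_i,0)+w_iz$, with $z\in K_{R_k}$ and $m=2^{-k}$, put
\[
u=U(x_i)+w_i(m/w_i)^{\frac1{p-1}}u_0(z),\qquad\sigma=(m/w_i)\sigma_0(z),\qquad f=0 .
\]
Then $u$ and the normal component of $\sigma$ are continuous across the openings, and $\sigma$ is tangential on $\partial\Om$. Also $\int|f|=\int_0^1|m'|=1$ and $\int f=0$. The pair $(u,\sigma)$ satisfies \eqref{qf}, so \eqref{G} provides a uniformly elliptic $G$ with $a_G(x,\nabla u)=\sigma$.

A test function as in Lemma \ref{Lren} is constant near the end $x=1$. Subtracting this constant and integrating by parts on finitely many Lipschitz pieces shows that $u$ is the generalized solution. However,
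\[
\int_\Om|\sigma|\ge c\sum_k2^{-k}R_k^{1-\alpha}|I_k|=\infty .
\]
By Theorem \ref{T1}(iii), no approximable solution exists. For $p=2$, this also shows that $d_\eps$ cannot be replaced by $d_\Om$ in Theorem \ref{T5}.

\end{document}
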